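\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}
\newcommand{\clos}[1]{\overline{#1}}
\newcommand{\cwF}{$\mathrm{cw}_{\mathrm F}$}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\renewcommand{\epsilon}{\varepsilon}

\title{Surface Dendritations via Finite-to-One Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of Artigue's theorem that the stable and unstable continua of a \cwF-expansive surface homeomorphism form dendritations, whose generic leaves are non-compact curves crossing at a dense set of points. The method is to project stable continua to the dendrite obtained by collapsing the unstable plaques of a disc. The same projection shows that cw1-expansivity implies expansivity on surfaces.
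\end{abstract}

\section{Introduction}

In this paper we study the stable and unstable continua of surface homeomorphisms by projecting each family along the other. A homeomorphism $f$ is \emph{cw-expansive} \cite{Ka1} if the iterates of a non-trivial continuum cannot all be small. Following Artigue \cite{Ar}, it is \emph{\cwF-expansive} if a continuum that stays small in the future and a continuum that stays small in the past always have a finite intersection. It is \emph{cw1-expansive} if this intersection has at most one point.

Hiraide \cite{Hi} and Lewowicz \cite{L} showed that the expansive homeomorphisms of compact surfaces are conjugate to pseudo-Anosov maps. A central step in both works is the local connection of stable continua. This property can fail under cw-expansivity, see \cite{ArAn,SDV}. The main theorem of \cite{Ar}, numbered 6.7.1 there, recovers it under \cwF-expansivity. It states that stable and unstable continua form \emph{dendritations} (foliations whose plaques are dendrites), that no leaf is a Peano continuum, that generic leaves are non-compact one-dimensional manifolds, and that generic stable and unstable leaves cross at a dense set of points. We prove this statement in full in Theorem \ref{thmMain}.

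The proof in \cite{Ar} adapts an argument of Lewowicz. A failure of local connection gives a sequence of disjoint stable continua. The thin regions between them are arranged into \emph{capacitors}, and a limit argument produces an unstable continuum crossing a capacitor. Capacitors are used again for the transversality, and the statements about leaves rest on a general theory of foliations of metric spaces. Arruda, Carvalho and Sarmiento \cite[Lemma 2.6]{ACS} gave another proof of the local connection, which is used in the classification obtained in \cite{ACOS}. It assumes in addition a local product structure. We know of no other proof in the generality of \cite{Ar}.

Our argument has two steps, each taking one paragraph. Collapsing the unstable plaques of a small disc gives a dendrite (Lemma \ref{lemQuotient}). A continuum with a finite-to-one map into a dendrite is locally connected (Lemma \ref{lemFinite}). Since \cwF-expansivity says that the projection is finite-to-one on stable plaques, these are locally connected. The claims about Peano leaves and about crossings then follow by counting points in a quotient dendrite. We need no capacitors, no convergence continua and no metric on the leaves.

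We also treat the other principal result of \cite{Ar}, Theorem 6.8.5 there: cw1-expansive homeomorphisms of compact surfaces are expansive. In this case the projection embeds each stable plaque in a dendrite, and this replaces the construction of sectors and rectangles. See Theorem \ref{thmCw1}.

Several ingredients are not ours. That the quotient of the disc is a dendrite is due to Artigue \cite[Proposition 6.1.2]{Ar}, who proves it by another argument. He also observes that plaques embed in the quotient when intersections are single points \cite[Proposition 3.2.11]{Ar}. The construction of the charts, the use of Moore's triod theorem and the idea of passing through Lemma \ref{lemBracket} come from \cite{Ar} as well. Lemma \ref{lemFinite} is a variant of the classical fact that rim-finite continua are locally connected \cite[Chapter X]{Na}. Our contribution is to use the projection when it is only finite-to-one, and to derive both theorems from it. No result of \cite{Ar} is assumed. The only dynamical fact that we quote without proof is Kato's Theorem \ref{thmKato}, which is also quoted in \cite{Ar}.

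The text is arranged as follows. In \S\ref{secExp} we fix the forms of expansivity. In \S\ref{secCont} we list the classical topology that we use and prove the two lemmas above. In \S\ref{secAtlas} we define dendritations and the stable and unstable charts. In \S\ref{secDend} we prove the two theorems.

\section{Forms of expansivity}
\label{secExp}

\subsection{Cw$_{\mathrm F}$-expansivity}

Let $f\colon X\to X$ be a homeomorphism of a compact metric space $(X,\dist)$. A \emph{continuum} is a non-empty compact connected metric space, and it is \emph{trivial} if it is a point. The subcontinua of a continuum form a compact connected space with the Hausdorff metric \cite{NaH}.

A continuum $A\subset X$ is $\epsilon$-\emph{stable} if $\diam f^n(A)\leq\epsilon$ for all $n\geq0$. It is \emph{stable} if $\diam f^n(A)\to0$ as $n\to+\infty$. Subcontinua and iterates of stable continua are stable, and so is any continuum that is a finite union of stable continua. The words $\epsilon$-\emph{unstable} and \emph{unstable} refer to $f^{-1}$. Every statement about stable objects has an unstable version, which we use freely.

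\begin{df}
Let $c>0$. We say that $f$ is \emph{cw-expansive} with constant $c$ if every continuum that is both $c$-stable and $c$-unstable is trivial. It is \emph{\cwF-expansive} with constant $c$ if $A\cap B$ is finite whenever $A$ is a $c$-stable continuum and $B$ is a $c$-unstable continuum. It is \emph{cw1-expansive} with constant $c$ if such an intersection has at most one point. Finally, $f$ is \emph{expansive} if for some $\delta>0$ the condition $\dist(f^n(x),f^n(y))\leq\delta$ for all $n\in\Z$ forces $x=y$.
\end{df}

Clearly cw1-expansivity implies \cwF-expansivity, which implies cw-expansivity, with the same constant.

\subsection{Stable and unstable continua}

The next lemma goes back to \cite[\S2]{Ka1}. We include its proof.

\begin{lem}
\label{lemStable}
If $f$ is cw-expansive with constant $c$ then:
\begin{enumerate}
\item every $c$-stable continuum is stable,
\item for all $\epsilon>0$ there is $\delta>0$ such that every stable continuum of diameter at most $\delta$ is $\epsilon$-stable.
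\end{enumerate}
\end{lem}

\begin{proof}
Fix $\epsilon\in(0,c]$. There is $N$ such that $\diam f^n(A)\leq\epsilon/2$ for all $n\geq N$ and every $c$-stable continuum $A$. Otherwise some sequence $f^{n_k}(A_k)$, with $n_k\to+\infty$, would converge to a non-trivial continuum that is $c$-stable and $c$-unstable. This gives the first item.

Take $\delta$ such that sets of diameter at most $\delta$ have images of diameter at most $\epsilon/2$ under $f^0,\dots,f^N$. Let $A$ be stable with $\diam A\leq\delta$. The function $\mu(B)=\sup_{n\geq0}\diam f^n(B)$ is continuous on the space of subcontinua $B$ of $A$, because $\diam f^n(B)\to0$ uniformly. It vanishes on points. It omits the value $\epsilon$, since $\mu(B)\leq c$ implies $\mu(B)\leq\epsilon/2$. As its domain is connected, $\mu(A)<\epsilon$.
\end{proof}

A \emph{Peano continuum} is a locally connected continuum.

\begin{thm}[Kato {\cite[Theorem 1.6]{Ka2}}, see also \cite{RH}]
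\label{thmKato}
Let $f$ be a cw-expansive homeomorphism of a non-trivial Peano continuum. For all $\epsilon>0$ there is $\delta>0$ such that each point lies in an $\epsilon$-stable continuum and in an $\epsilon$-unstable continuum, both of diameter greater than $\delta$.
\end{thm}

\begin{rmk}
Our surfaces are compact and connected. As noted in \cite{Ar}, a surface with a cw-expansive homeomorphism has no boundary. Indeed, a power of $f$ would be cw-expansive on a boundary circle. By Theorem \ref{thmKato}, an unstable arc through an interior point of a stable arc of this circle would then contradict cw-expansivity.
\end{rmk}

\section{Continua and decompositions}
\label{secCont}

\subsection{Classical results}
\label{secClassical}

A \emph{dendrite} is a Peano continuum without simple closed curves. A \emph{triod} is a space homeomorphic to the letter T. A \emph{disc} is a space homeomorphic to the closed unit disc of $\R^2$.

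A \emph{decomposition} of a compact metric space $Y$ is a partition $Q$ of $Y$ into continua, called \emph{plaques}, that is upper semicontinuous. Writing $Q(x)$ for the plaque of $x$, this means that $x_n\to x$ and $Q(x_n)\to C$ imply $C\subset Q(x)$.

We use the following facts from \cite[Chapters III, V, VIII and X]{Na}.
\begin{enumerate}
\item[(a)] If $Q$ is a decomposition of a Peano continuum $Y$ then $Y/Q$ is a Peano continuum, and preimages of continua under the projection are continua.
\item[(b)] If $B$ is a proper closed subset of a continuum then every component of $B$ meets the boundary of $B$.
\item[(c)] A Peano continuum is a finite union of arbitrarily small continua. Each of its open subsets has countably many components, and these are open and arc-connected.
\item[(d)] Two points $u,v$ of a dendrite are joined by a unique arc $[u,v]$ (a point if $u=v$). Every other point of this arc separates $u$ from $v$, and $\diam[u,v]\to0$ as $\dist(u,v)\to0$.
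\item[(e)] Every point of a dendrite has arbitrarily small open neighborhoods with finite boundary. A non-trivial dendrite without triods is an arc.
\end{enumerate}
Besides the Jordan curve theorem, we need two results on the plane.

\begin{thm}[Janiszewski {\cite[p.~506]{Ku}}]
\label{thmJan}
If two plane continua have a disconnected intersection then their union separates the plane.
\end{thm}

\begin{thm}[Moore \cite{Mo}]
\label{thmMoore}
Any family of pairwise disjoint triods in the plane is countable.
\end{thm}

\subsection{Maps into dendrites}

\begin{lem}
\label{lemQuotient}
If $Q$ is a decomposition of a disc $D$ and every plaque meets $\partial D$ then $D/Q$ is a dendrite.
\end{lem}

\begin{proof}
Regard $D$ as the unit disc and let $\pi$ be the projection. By (a), $D/Q$ is a Peano continuum. Suppose that it contains a simple closed curve, written as two arcs $J_1,J_2$ meeting only at their ends. The continua $\pi^{-1}(J_1)$ and $\pi^{-1}(J_2)$ intersect in two disjoint plaques. By Theorem \ref{thmJan}, the complement of their union $K$ in the plane has a bounded component $V$, and $V\subset\interior D$. Since $K$ is a union of plaques, the plaque of a point of $V$ misses $K$. It is therefore contained in $V$ and does not meet $\partial D$, a contradiction.
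\end{proof}

\begin{lem}
\label{lemFinite}
If a continuum $K$ admits a continuous map $\pi$ with finite fibers into a dendrite then $K$ is locally connected.
\end{lem}

\begin{proof}
Assume that $K$ is non-trivial. Given $x\in K$, let $B\neq K$ be a closed neighborhood of $x$, as small as we like, containing no other point of the fiber of $x$. Then $\pi(x)\notin\pi(\partial B)$. By (e), $\pi(x)$ has an open neighborhood $V$ with finite boundary that misses $\pi(\partial B)$. A component of $B$ meeting $\pi^{-1}(V)$ also meets $\partial B$, by (b). Being connected, it contains a point of the finite set $\pi^{-1}(\partial V)$. So only finitely many components of $B$ meet $\pi^{-1}(V)$. They are closed, hence the one containing $x$ is a neighborhood of $x$. Thus every point has arbitrarily small connected neighborhoods.
\end{proof}

\section{Expansivity and atlases}
\label{secAtlas}

\subsection{Dendritations}

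We recall the language of \cite{Ar}. Let $S$ be a surface. If $Q$ is a partition of $Y$ and $Z\subset Y$, the \emph{restriction} $Q|_Z$ assigns to $x\in Z$ its component in $Q(x)\cap Z$.

An \emph{atlas} consists of an open cover $\mathcal U$ of $S$, closed under taking open subsets, and a decomposition $Q_{\clos U}$ of $\clos U$ for each $U\in\mathcal U$. Any two of these \emph{charts} are required to have the same restriction to the intersection of their domains. The elements of $Q_{\clos U}|_U$ are the \emph{open plaques} in $U$. The open plaques generate the \emph{plaque topology}, which is finer than that of $S$. Two points are in the same \emph{leaf} if they are joined by a finite chain of open plaques, each meeting the next.

\begin{df}
\label{dfDend}
An atlas defines a \emph{dendritation} if its open plaques are locally connected, each leaf is meagre and is a countable union of open plaques, and the diameters of the leaves have a positive lower bound.
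\end{df}

Formally, the dendritation is a maximal extension of the atlas with locally connected open plaques. We work with the atlas itself.

Let $f\colon S\to S$ be a homeomorphism. For a closed set $Y\subset S$ and $x\in Y$, let $Q^s_Y(x)$ be the union of the stable continua that contain $x$ and lie in $Y$. These sets form a partition $Q^s_Y$ of $Y$. We denote by $\F^s$ the family of all the $Q^s_{\clos U}$, with $U$ open, that are decompositions with stable plaques. We define $Q^u_Y$ and $\F^u$ using $f^{-1}$. The leaves of $x$ will be written $\F^s(x)$ and $\F^u(x)$.

\subsection{Small charts}

From now on $f\colon S\to S$ is \cwF-expansive with constant $c$. By Lemma \ref{lemStable} and Theorem \ref{thmKato} we can fix $r\in(0,c]$ such that:
\begin{itemize}
\item stable continua of diameter at most $r$ are $c/2$-stable,
\item every point lies in a stable continuum of diameter greater than $r$,
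\end{itemize}
and likewise for unstable continua. A set is \emph{small} if its diameter is at most $r$. We also fix small discs $D_1,\dots,D_k$ whose interiors cover $S$. Every stable continuum has a forward iterate in the interior of some $D_i$.

\begin{lem}
\label{lemChart}
If $Y$ is closed and small then $Q^s_Y$ is a decomposition whose plaques are stable and $c$-stable. If $D$ is a small disc then every plaque of $Q^s_D$ meets $\partial D$, and $D/Q^s_D$ is a dendrite.
\end{lem}

\begin{proof}
The set $Q^s_Y(x)$ is a union of $c/2$-stable continua through $x$. Its closure is a $c$-stable continuum in $Y$, hence stable, and so it equals $Q^s_Y(x)$. A limit of $c$-stable continua is $c$-stable, which gives the upper semicontinuity.

Each $x\in D$ lies in a stable continuum $C\not\subset D$. By (b), the component of $x$ in $C\cap D$ meets $\partial D$. Now Lemma \ref{lemQuotient} applies.
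\end{proof}

When a small disc $D$ is under consideration, $\pi^s\colon D\to D/Q^s_D$ and $\pi^u\colon D\to D/Q^u_D$ denote the projections.

\section{Dendritations and expansivity on surfaces}
\label{secDend}

\subsection{Stable dendrites}

\begin{prop}
\label{propDend}
Every stable or unstable continuum is a dendrite with empty interior in $S$. The intersection of a stable continuum and an unstable continuum is finite.
\end{prop}

\begin{proof}
Let $A$ be a stable continuum. Replacing it by an iterate, assume that it lies in a small disc $D$. It is $c$-stable and the plaques of $Q^u_D$ are $c$-unstable, so $\pi^u$ has finite fibers on $A$. By Lemmas \ref{lemChart} and \ref{lemFinite}, $A$ is locally connected.

The same holds for unstable continua. By (c), stable and unstable continua are finite unions of small ones, which are $c$-stable and $c$-unstable respectively. This gives the last assertion. Every open set contains a non-trivial unstable continuum, namely a plaque of a small disc, so no stable continuum has interior points.

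Suppose that $A$ contains a simple closed curve $J$. The stable plaque of a point enclosed by $J$ in $D$ reaches $\partial D$, and hence meets $J$. So the whole region enclosed by $J$ lies in one stable plaque, which is impossible.
\end{proof}

\subsection{Leaves and transversality}

We say that $\F^s(z)$ and $\F^u(z)$ are \emph{topologically transverse} at $z$ if some disc $D$ around $z$ contains a stable arc $\alpha$ and an unstable arc $\beta$ such that $\alpha\cap\beta=\{z\}$ and $\beta\setminus\{z\}$ has two components, lying in different components of $D\setminus\alpha$.

\begin{thm}
\label{thmMain}
Let $f$ be a \cwF-expansive homeomorphism of a compact surface $S$. Then:
\begin{enumerate}
\item $\F^s$ and $\F^u$ define $f$-invariant dendritations, and none of their leaves is a Peano continuum in the topology of $S$,
\item for all $x$ in a dense $G_\delta$ set $G$, each of $\F^s(x)$ and $\F^u(x)$, with the plaque topology, is homeomorphic to $\R$ or to $[0,+\infty)$,
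\item the points $z\in G$ at which $\F^s(z)$ and $\F^u(z)$ are topologically transverse are dense in $S$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{The atlas.} Suppose that $Q^s_Y$ is a decomposition with stable plaques and that $Z\subset Y$ is closed. Subcontinua of stable continua are stable, so $Q^s_Z=Q^s_Y|_Z$. This partition is upper semicontinuous, because a limit of its plaques is a continuum contained in $Z$ and in a plaque of $Q^s_Y$. Together with Lemma \ref{lemChart}, this shows that $\F^s$ is an atlas. It is invariant since $f(Q^s_Y(x))=Q^s_{f(Y)}(f(x))$.

By Proposition \ref{propDend}, an open plaque is a component of an open subset of a stable dendrite. Hence it is locally connected and arc-connected. In particular, the open plaque of $x$ in $U$ consists of $x$ and the points joined to $x$ by a stable arc in $U$. Let $P$ and $P'$ be open plaques in $U$ and $U'$, and let $y\in P\cap P'$. The component of $y$ in $P\cap U'$ is open in $P$, and it is contained in $P'$ by the previous description. So on each open plaque the plaque topology agrees with the topology of $S$.

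\smallskip
\emph{The leaves.} Each stable continuum lies in an open plaque in one of the countably many sets $f^{-n}(\interior D_i)$. Conversely, a chain of open plaques lies in a stable continuum. Therefore $\F^s(x)$ is the union of all the stable continua through $x$, and it has diameter greater than $r$. It is also the union of the open plaques of $x$ in those sets $f^{-n}(\interior D_i)$ that contain $x$. Passing to closures, we see that
\begin{equation}
\label{eqLeaf}
\text{every leaf of $\F^s$ is a countable union of stable dendrites.}
\end{equation}
These have empty interior, so leaves are meagre. We have checked Definition \ref{dfDend}.

Suppose that a leaf $L$ is a Peano continuum. By (c) it is a finite union of continua $K$, each in the interior of a small disc $D$. A stable dendrite meets $\interior D$ in countably many components, and each of them lies in one plaque of $Q^s_D$. By (\ref{eqLeaf}), the connected set $\pi^s(K)$ is countable, so it is a point. Thus each $K$ is stable, and so is $L$. But every $f^n(L)$ is a leaf and has diameter greater than $r$. This contradiction proves item 1.

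\smallskip
\emph{Generic leaves.} Call a leaf of $\F^s$ \emph{branched} if it contains a stable triod, and similarly for $\F^u$. Such a triod can be shortened so as to lie in some $D_i$. By Theorem \ref{thmMoore} there are only countably many branched leaves. Let $G$ be the complement of the union of all the branched leaves of $\F^s$ and $\F^u$. By (\ref{eqLeaf}) and Baire's theorem, $G$ is a dense $G_\delta$.

Let $L$ be an unbranched leaf. By (e), its non-trivial plaques are arcs. So each point of $L$ lies in an open plaque that is a non-degenerate interval. With the plaque topology, $L$ is Hausdorff and connected, and it has a countable basis because it is a countable union of open plaques. Hence it is a one-dimensional manifold, possibly with boundary. If it were compact it would be an arc or a circle, also in the topology of $S$, against item 1. This proves item 2.

\smallskip
\emph{Transversality.} Let $D$ be any small disc and take $x\in G\cap\interior D$. Choose an unstable arc $\beta\subset\F^u(x)\cap\interior D$. Stable plaques meet $\beta$ in finite sets, so after shortening it we may assume that its ends $a,b$ satisfy $\pi^s(a)\neq\pi^s(b)$. By (d), the inner points of the arc $[\pi^s(a),\pi^s(b)]$ give uncountably many stable plaques separating $a$ from $b$ in $D$. All of them meet $\beta$. On the other hand, by (\ref{eqLeaf}) and Proposition \ref{propDend}, only countably many points of $\beta$ belong to branched stable leaves. So one of these plaques, say $\alpha$, lies in an unbranched leaf. It meets both $\beta$ and $\partial D$, hence it is an arc.

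The finite set $\alpha\cap\beta$ cuts $\beta$ into finitely many intervals. The first and the last lie in different components of $D\setminus\alpha$, and so the same is true of two consecutive ones. At the point $z$ between these two, the leaves are topologically transverse. Both leaves of $z$ are unbranched, that is, $z\in G$. As $D$ was arbitrary, item 3 follows.
\end{proof}

\subsection{The cw1-expansive case}

Assume now that $c$ is a cw1-expansivity constant. In a small disc, $\pi^u$ is then injective on each stable plaque. Consequently,
\begin{equation}
\label{eqArc}
\pi^u(A)=[\pi^u(a),\pi^u(b)]\quad\text{for every stable arc $A\subset D$ with ends $a,b$.}
\end{equation}

\begin{lem}
\label{lemEnds}
There is $\eta>0$ such that the ends $a,b$ of any stable arc of diameter at most $\eta$ satisfy $\dist(f^n(a),f^n(b))>\eta$ for some $n\leq0$. The same holds for unstable arcs, with $n\geq0$.
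\end{lem}

\begin{proof}
Let $A_n\subset D_i$ be stable arcs such that the distance between the ends of $A_n$ tends to zero. By (\ref{eqArc}) and (d), $\diam\pi^u(A_n)\to0$. So any limit of a subsequence of $A_n$ lies in an unstable plaque. It also lies in a stable plaque, hence it is a point. Therefore $\diam A_n\to0$.

Take $\epsilon\in(0,r]$ such that $f^{-1}(A)$ lies in some $D_i$ whenever $\diam A\leq\epsilon$. By the previous paragraph there is $\eta\in(0,\epsilon]$ such that every stable arc in some $D_i$ whose ends are at distance at most $\eta$ has diameter at most $\epsilon$. Suppose that the conclusion fails for a stable arc $A$ with $\diam A\leq\eta$. By induction, $\diam f^n(A)\leq\epsilon$ for all $n\leq0$. Then $A$ is both $c$-stable and $c$-unstable, a contradiction. For unstable arcs argue with $f^{-1}$, and keep the smaller constant.
\end{proof}

\begin{lem}
\label{lemBracket}
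If $z$ is an interior point of a small disc $D$ then $Q^s_D(y)$ meets $Q^u_D(z)$ for all $y$ in a neighborhood of $z$.
\end{lem}

\begin{proof}
We regard $D$ as the unit disc and omit the subscript $D$. Suppose that $y_n\to z$ and $Q^s(y_n)\cap Q^u(z)=\emptyset$. Then $\pi^s(y_n)$ is outside the closed set $\pi^s(Q^u(z))$, and so is some inner point of the arc $[\pi^s(z),\pi^s(y_n)]$. This point is a stable plaque $P_n$ that misses $Q^u(z)$ and $Q^s(y_n)$ and separates them in $D$.

Choose $e\in Q^u(z)\cap\partial D$ and $e_n\in Q^s(y_n)\cap\partial D$. Both arcs of $\partial D$ between $e$ and $e_n$ meet $P_n$, say at $a_n$ and $b_n$. Let $A_n$ be the arc from $a_n$ to $b_n$ in the dendrite $P_n$. By the Jordan curve theorem, $A_n$ meets every continuum of $D$ containing $e$ and $e_n$. One such continuum is the union of $Q^u(z)$, $Q^s(y_n)$ and the straight segment from $z$ to $y_n$. So $A_n$ contains a point $z_n$ of this segment, and $z_n\to z$.

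Passing to a subsequence, let $a_n\to a$ and $b_n\to b$. By upper semicontinuity $a,b\in Q^s(z)\cap\partial D$. Write $x'$ for $\pi^u(x)$. Since $\pi^u$ is injective on $Q^s(z)$, we have $a',b'\neq z'$. By (\ref{eqArc}) and the uniqueness of arcs, $\pi^u(A_n)=[a_n',b_n']$ coincides with $[a',b']$ outside $[a_n',a']\cup[b_n',b']$. The last two arcs shrink to $a'$ and $b'$. Hence $z'$ has a neighborhood $W$ such that
\[
\pi^u(A_n)\cap W=[a',b']\cap W\quad\text{for all large }n.
\]
For large $n$ the left side contains $z_n'$. As $z_n'\to z'$, the right side contains $z'$. So $z'\in\pi^u(A_n)$ for large $n$, which means that $P_n$ meets $Q^u(z)$. This is a contradiction.
\end{proof}

\begin{thm}
\label{thmCw1}
A cw1-expansive homeomorphism of a compact surface is expansive.
\end{thm}

\begin{proof}
Take $\eta$ from Lemma \ref{lemEnds}. By Lemma \ref{lemStable}, each $z\in S$ is interior to a small disc $D_z$ of diameter at most $\eta$ whose stable plaques are $\eta/3$-stable. Let $V_z\subset D_z$ be an open neighborhood of $z$ given by Lemma \ref{lemBracket}. Choose $\delta\in(0,\eta/3]$ such that any two points at distance at most $\delta$ lie in a common $V_z$.

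Suppose that $\dist(f^n(x),f^n(y))\leq\delta$ for all $n\in\Z$, and take $z$ with $x,y\in V_z$. The stable plaques of $x$ and $y$ in $D_z$ meet the dendrite $Q^u_{D_z}(z)$ at points $p$ and $q$. For all $n\geq0$ we have
\[
\dist(f^n(p),f^n(q))\leq\eta/3+\delta+\eta/3\leq\eta.
\]
By Lemma \ref{lemEnds} for unstable arcs, $p=q$. Thus $x$ and $y$ lie in the same stable plaque of $D_z$, which is a dendrite of diameter at most $\eta$. By Lemma \ref{lemEnds} for stable arcs, $x=y$.
\end{proof}

\end{document}
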